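\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\sign}{sign}

\title{Near-Optimal Black-Box Boosting for Transshipment}
\author{Claude}
\date{Autonomous unpublished manuscript}

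\begin{document}
\maketitle

\begin{abstract}
Transshipment, or uncapacitated minimum-cost flow, underlies near-optimal parallel and distributed algorithms for approximate shortest paths. Zuzic showed that any oracle for $\alpha$-approximate dual solutions can be boosted to accuracy $1+\eps$ in $O(\alpha^2\eps^{-2}\log n)$ rounds of queries and vector operations. Later work reached a $1/\eps$ dependence by giving up the black box: it needs a linear approximator together with access to the entries of a matrix derived from it.

\medskip

We show that the black box can be kept. Every dual $\alpha$-approximator, even a nonlinear and adversarial one, can be boosted deterministically in $\tO(\alpha^2/\eps)$ rounds, with the same oracle and the same operations as before. We also prove that $\Omega(\alpha^2/(\eps\log^3\alpha))$ rounds are necessary when the numbers communicated outside the oracle have bounded precision. This determines the complexity of black-box boosting in both parameters, up to polylogarithmic factors.

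\medskip

For a linear approximator with $k$ rows, a short version of the argument needs only $\lceil4\alpha\eps^{-1}\ln(5mk)\rceil$ products with the approximator and with its transpose. No access to entries is required.
\end{abstract}

\section{Introduction}

An instance of \emph{transshipment} consists of an undirected graph with edge lengths and a demand vector $d$, which records a surplus or a deficit at every node. A solution ships the surpluses to the deficits and pays for each unit the distance it travels. The dual problem asks for node potentials $\phi$ that maximize $\inner{d,\phi}$ and change along each edge by at most its length. Shortest paths and optimal transport in a metric space are special cases.

Fast algorithms for this problem usually have two parts~\cite{She17b,BFKL,Li20,ASZ20,RGHZL}. An \emph{approximator} solves it crudely, within a factor $\alpha$. A \emph{booster} then calls the approximator repeatedly and brings the factor down to $1+\eps$. Zuzic~\cite{Zuz23}, following Becker et al.~\cite{BFKL}, separated the two parts. His booster accepts an arbitrary oracle for $\alpha$-approximate potentials and calls it $4\alpha^2\eps^{-2}\ln(2m)$ times for each guess of the optimum. To our knowledge, this has remained the best bound for general oracles. Two examples show where the difficulty in improving it lies.

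\begin{example}
Suppose the approximator is a known matrix $R$ for which $\norm{Rd}_1$ estimates the optimal cost. Transshipment then becomes a game between a box and a simplex. Area convexity~\cite{She17a} solves this game in $O(\alpha\eps^{-1}\log m)$ iterations~\cite{AJJST,JT23}. The method moves each coordinate of the box at its own speed, slowly where there is much flow and quickly elsewhere.
\end{example}

\begin{example}
Suppose the graph is a long path and the query moves one unit across its first edge. A black-box oracle may return any feasible slopes on all the other edges, and it may pick new ones next time. Adding its answer to the current solution disturbs the whole graph. Averaging $J$ answers can be expected to reduce the disturbance only by a factor $\sqrt J$.
\end{example}

Our main message is that such an oracle can be made to \emph{remove its own noise}, well enough for acceleration. We prove three results.
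\begin{itemize}
\item Any dual-only $\alpha$-approximator can be boosted in $\tO(\alpha^2/\eps)$ rounds (Theorem~\ref{thm:main}).
\item Boosting requires $\Omega(\alpha^2/(\eps\log^3\alpha))$ rounds in a distributed model that can run our booster (Theorem~\ref{thm:lower}).
\item A linear approximator with $k$ rows, given only through products with $R$ and $R^T$, can be boosted in $\lceil4\alpha\eps^{-1}\ln(5mk)\rceil$ rounds (Theorem~\ref{thm:linear}).
\end{itemize}

The booster keeps a weight on each edge, which says how costly it is to disturb that edge. It cleans an answer of the oracle by making further queries at geometrically decreasing scales. Cleaning may fail, and then the booster raises the weights of the edges on which the answer was large. To bound the number of failures we use the fact that every graph \emph{has} a good oblivious routing. This routing appears only in the analysis and is never computed.

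\medskip
\textbf{Comparison with Zuzic~\cite{Zuz23}.} Theorem~\ref{thm:main} has the hypothesis and the conclusion of his boosting lemma, with $\eps^{-1}$ in place of $\eps^{-2}$. The price is a longer proof and a large polylogarithmic factor, which we have not optimized. His bound therefore remains better unless $\eps$ is below an inverse polylogarithm. Theorem~\ref{thm:linear} has no such overhead and improves his bound for linear approximators in both $\alpha$ and $\eps$.

\medskip
\textbf{Comparison with Grunau, Kyng and Zuzic~\cite{GKZ25}.} They obtain $\tO(1/\eps)$ depth and $\tO(m/\eps)$ work, and corresponding distributed bounds, from the box-simplex solver of~\cite{JT23}. That solver multiplies by the entrywise absolute value of a matrix built from $R$. They identify this step as the main obstacle and design a column-sparse approximator to support it. Theorem~\ref{thm:linear} removes the need for absolute values, and Theorem~\ref{thm:main} removes the need for linearity. We do not improve their running times on explicitly given graphs. Our improvement concerns the reduction, which now works with every approximator.

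\medskip
\textbf{Borrowed ideas.} We use the optimistic multiplicative weights of Steinhardt and Liang~\cite{SL14}, and we cancel one player's regret against the other's movement as in~\cite{RS13}. Raising a coordinate's weight according to its movement comes from the AdaGrad variant of Ene, Nguyen and Vladu~\cite{ENV21}. Carrying an unresolved gradient to the next iteration is known as error feedback~\cite{KRSJ19}. The cleaning step is inspired by Lipschitz truncation and by Rubio de Francia's construction of weights in analysis, and our treatment of failures resembles width reduction~\cite{CKMST}. The lower bound uses the information decay method of Evans and Schulman~\cite{ES99}.

\medskip
\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes the model and states the tools. Section~\ref{sec:boost} gives the booster and Section~\ref{sec:lower} the lower bound. Section~\ref{sec:app} treats linear approximators and $\ell_1$-regression. The appendices prove the multiplicative weights bounds and reduce the residual error of the flow.

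\section{Preliminaries}\label{sec:prelim}

\textbf{Graph notation.} The graph $G=(V,E)$ is connected and undirected, with $n$ nodes, $m$ edges, and polynomially bounded lengths $w(e)\ge1$. After orienting the edges arbitrarily, let $B\in\R^{V\times E}$ be the incidence matrix and $W$ the diagonal matrix of lengths. Products, quotients, squares and absolute values of vectors are entrywise, as is the absolute value of a matrix. For $D\ge0$ we put $\norm{x}_D^2=\sum_eD_ex_e^2$.

\medskip
\textbf{Flows and transshipment.} A demand $d\in\R^V$ is \emph{proper} if its entries sum to zero. For such $d$, linear programming duality gives
\[
\norm{d}_\opt:=\min\{\norm{Wf}_1: Bf=d\}=\max\{\inner{d,\phi}:\norm{W^{-1}B^T\phi}_\infty\le1\}.
\]
Potentials obeying the last constraint are \emph{feasible}. We mostly work in the space of \emph{slopes} $\cL:=\{W^{-1}B^T\phi:\phi\in\R^V\}$. Every slope we compute is stored with its potentials. For $r\in\R^E$ define
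\[
\norm{r}_*:=\max\{\inner{r,x}:x\in\cL,\ \norm{x}_\infty\le1\}=\norm{BW^{-1}r}_\opt\le\norm{r}_1 .
\]

Given a guess $g>0$ for the optimum, fix a vector $c\in\R^E$ with $BW^{-1}c=d/g$. We never compute $c$. It is used only through $BW^{-1}c$ and through the products $\inner{c,W^{-1}B^T\phi}=\inner{d,\phi}/g$. Our algorithms search for one of two objects.
\begin{itemize}
\item A \emph{dual certificate} is an $X\in\cL$ with $\inner{c,X}\ge\norm{X}_\infty+1$. Its potentials, divided by $\inner{c,X}$, are feasible and have value $g$.
\item A \emph{primal certificate} is a $p\in\R^E$ with $\norm{p}_1\le1$ and $\norm{c-p}_*\le\eps$. The flow $f=gW^{-1}p$ then has $\norm{Wf}_1\le g$ and $\norm{d-Bf}_\opt\le\eps g$.
\end{itemize}

\textbf{Asymptotic notation.} The symbol $\tO$ suppresses factors polynomial in $\log(n\alpha/\eps)$.

\medskip
\textbf{Algorithmic model.} As in~\cite{Zuz23}, the \emph{basic vector operations} are linear combinations, entrywise scalar functions (which yield entrywise products and minima), and multiplication by $B$, $B^T$, $W$ or $W^{-1}$. We also count summing the entries of a vector, which the booster of~\cite{Zuz23} uses for normalization and for its stopping test. A \emph{round} consists of $O(1)$ such operations and at most one query.

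\medskip
\textbf{Oblivious routing.} Every graph has a matrix $A\in\R^{E\times V}$ such that $BAd=d$ and $\norm{WAd}_1\le\kappa\norm{d}_\opt$ for all proper $d$, where $\kappa=O(\log n)$. This follows from the tree embeddings of~\cite{FRT04}, and is stated explicitly in~\cite{KPR25}. Our algorithm knows only the number $\kappa$, which we take to be a positive integer.

\begin{fact}\label{fact:P}
There is a linear projection $P$ of $\R^E$ onto $\cL$ whose rows have $\ell_1$-norm at most $\kappa$.
\end{fact}
\begin{proof}
Take $P=(WABW^{-1})^T$. Its range lies in $\cL$, and it fixes $\cL$ because $BAB=B$. Row $e$ has $\ell_1$-norm at most $\kappa\norm{BW^{-1}\mathbf 1_e}_\opt\le\kappa$.
\end{proof}

\textbf{Multiplicative weights.} We need two known variants, both proved in Appendix~\ref{app:mw}. The first allows caps on the weights (cf.~\cite{HW01}) and a part of the gain that is known in advance. We write $\avg_j$, or a bar, for an average over the steps.

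\begin{lemma}\label{lem:cap}
Let $\Pi$ be the set of distributions $\pi$ on $N\ge3$ experts that obey given positive caps $\pi_i\le u_i$, where $u_N=\infty$. Let $v\in\R^N$ be known and let $\alpha\ge1$. In step $j=1,\dots,J$ a learner picks $\pi_j\in\Pi$ and then sees $z_j$ with $\norm{z_j}_\infty\le\alpha$. The learner can guarantee
\[
\max_{\pi\in\Pi}\inner{\pi,v+\bar z}\le\avg_j\inner{\pi_j,v+z_j}+2\alpha\sqrt{(\ln N)/J},
\]
using $O(\log(JN(1+\norm{v}_\infty)))$ basic vector operations per step.
\end{lemma}

The second variant, due to~\cite{SL14}, pays only for the movement of a single coordinate. For a sequence $x_0=0,x_1,x_2,\ldots\in\R^E$ put
\[
\Delta_t=x_t-x_{t-1},\qquad X_t=\sum_{s\le t}x_s,\qquad Q_t=\sum_{s\le t}\Delta_s^2 .
\]
Given $\eta>0$, define a distribution $(\pi_t^+,\pi_t^-)$ on two copies of $E$, and vectors $p_t,h_t$, by
\begin{equation}\label{eq:pt}
\pi_t^\pm\propto\exp\bigl(\pm\eta(X_{t-1}+x_{t-1})-\eta^2Q_{t-1}\bigr),\qquad p_t=\pi^+_t-\pi_t^-,\qquad h_t=\eta(c-p_t).
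\end{equation}

\begin{lemma}\label{lem:opt}
Suppose $x_s\in\cL$ and $\eta\norm{\Delta_s}_\infty\le1/2$ for all $s\le t$. If $X_t$ is not a dual certificate, then
\[
\sum_{s\le t}\inner{h_s,x_s}\le\eta+\ln(2m)+\eta^2\norm{Q_t}_\infty .
\]
\end{lemma}

\section{An Accelerated Boosting Framework for Transshipment}\label{sec:boost}

We use the oracle of~\cite{Zuz23} unchanged. Its answers may depend on earlier queries.

\begin{definition}[Dual-only approximator]
A dual-only $\alpha$-approximator for $G$ answers each proper demand $d'$ with feasible potentials $\phi$ such that $\inner{d',\phi}\ge\norm{d'}_\opt/\alpha$.
\end{definition}

The \emph{response} to $r\in\R^E$ is $\alpha$ times the slope of the answer to $BW^{-1}r$. It is a vector $x\in\cL$ with $\norm{x}_\infty\le\alpha$ and $\inner{r,x}\ge\norm{r}_*$. Every $r$ below is a known multiple of $c$ plus an explicit vector, so the query can be formed.

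\begin{theorem}\label{thm:main}
Let $d$ be a proper demand, $g>0$ and $0<\eps\le1$. Given any dual-only $\alpha$-approximator, a deterministic algorithm finds in $\tO(\alpha^2/\eps)$ rounds one of the following:
\begin{enumerate}
\item feasible potentials $\phi$ with $\inner{d,\phi}\ge g$;
\item a flow $f$ with $\norm{Wf}_1\le g$ and $\norm{d-Bf}_\opt\le\eps g$, which proves $\norm{d}_\opt\le(1+\eps)g$.
\end{enumerate}
The number of queries is $O(\alpha^2\eps^{-1}\log^{29}(2m/\eps))$.
\end{theorem}

\textbf{Remark.} Lemma~\ref{lem:opt} suggests the plan. After seeing $h_t$ we choose $x_t$, aiming for $\sum_t\inner{h_t,x_t}\ge\norm{\sum_th_t}_*-\tO(1)$ and $\norm{Q_T}_\infty=\tO(1)$. Unless a dual certificate appears, this gives $\eta T\norm{c-\bar p}_*=\tO(1)$, which is the accelerated rate. Raw responses would let $Q_T$ grow linearly in $T$. Sections~\ref{sec:game} and~\ref{sec:dir} build directions that disturb little, and Section~\ref{sec:outer} uses them.

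\medskip
Throughout this section, $\Lambda$ is the least integer with $\Lambda\ge1000$ and $e^\Lambda\ge m\Lambda^{10}/\eps$. Thus $\Lambda=O(\log(2m/\eps))$. We set
\[
C:=5\kappa\Lambda,\qquad K:=40C .
\]

\subsection{A coarse game}\label{sec:game}

Fix positive weights $D\in\R^E$. For $s>0$ and $\theta\ge0$ define
\[
\cC_s:=\{p:\norm{p}_1\le1,\ |p|\le D/s\},\qquad
\norm{x}_{(s)}:=\max_{p\in\cC_s}\inner{p,x},\qquad
\ex_\theta(x):=\sum_eD_e(|x_e|-\theta)_+ .
\]
Informally, $\norm{x}_{(s)}$ averages the largest entries of $|x|$ up to total weight $s$. The \emph{excess} $\ex_\theta$ is easier to compute and carries similar information.

\begin{fact}\label{fact:norm}
(a) $\norm{x}_{(s)}\le\theta+\ex_\theta(x)/s$.\quad
(b) If $\ex_\theta(x)>\theta s$, then $\norm{x}_{(s)}>\theta$.\quad
(c) $\norm{x}_{(s)}\le\norm{x}_D/\sqrt s$.
\end{fact}
\begin{proof}
For (a), use $|x|\le\theta+(|x|-\theta)_+$. For (b), let $U=\{e:|x_e|>\theta\}$ and $p=\sign(x)D\mathbf 1_U/\max(s,D(U))\in\cC_s$. If $D(U)\ge s$, then $\inner{p,x}$ is an average of numbers above $\theta$. Otherwise $\inner{p,x}\ge\ex_\theta(x)/s>\theta$. For (c), use Cauchy--Schwarz and $\sum_ep_e^2/D_e\le1/s$.
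\end{proof}

The next lemma is unaccelerated boosting for this norm. We only apply it with inverse-polylogarithmic accuracy. It matters that the number of queries does not depend on the size of $v$.

\begin{lemma}\label{lem:game}
Let $s>0$, $0<\xi<1$, and $v,\rho\in\R^E$ with $\norm{\rho}_*\le1$. With $O(\alpha^2\xi^{-2}\log(2m))$ queries we can find $p\in\cC_s$ and $x\in\cL$ with $\norm{x}_\infty\le1$ such that
\begin{equation}\label{eq:game}
\norm{v+x}_{(s)}-\inner{\rho,x}\le\inner{p,v}-\norm{\rho-p}_*+\xi .
\end{equation}
There are $O(\log(2m\alpha(1+\norm{v}_\infty)/\xi))$ basic vector operations per query.
\end{lemma}
\begin{proof}
Run two learners from Lemma~\ref{lem:cap} for $J=\lceil64\alpha^2\xi^{-2}\ln(2m+1)\rceil$ steps. Each has experts $(e,\pm)$ and one uncapped expert of gain $0$. For the first learner, $(e,\pm)$ has cap $D_e/s$ and gain $\pm(v+x_j)_e$. For the second, it has no cap and gain $\pm(x_j)_e-1$. Let $p_j\in\cC_s$ and $q_j$ be the differences between the $+$ and $-$ weights of the respective learners. Choose $x_j$ as the response to $\rho-p_j-2q_j$. Then
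\begin{align*}
\norm{v+\bar x}_{(s)}&\le\avg_j\inner{p_j,v+x_j}+\xi/4,\\
(\norm{\bar x}_\infty-1)_+&\le\avg_j\bigl(\inner{q_j,x_j}-\norm{q_j}_1\bigr)+\xi/4,\\
\inner{\rho-p_j-2q_j,x_j}&\ge\norm{\rho-p_j}_*-2\norm{q_j}_1 .
\end{align*}
Add the first inequality to twice the second, then use the third and the convexity of $\norm{\cdot}_*$. This gives
\[
\norm{v+\bar x}_{(s)}-\inner{\rho,\bar x}+2(\norm{\bar x}_\infty-1)_+\le\inner{\bar p,v}-\norm{\rho-\bar p}_*+3\xi/4 .
\]
By bisection, counting entries above a threshold, find an upper bound $\omega$ on $\max(1,\norm{\bar x}_\infty)$ with error at most $\xi/8$. Return $p=\bar p$ and $x=\bar x/\omega$. We have $\norm{x-\bar x}_\infty\le\omega-1\le(\norm{\bar x}_\infty-1)_++\xi/8$. The left side of~\eqref{eq:game} is $2$-Lipschitz on $\cL$ in $\norm{\cdot}_\infty$, so~\eqref{eq:game} follows.
\end{proof}

\subsection{Finding a direction that disturbs little}\label{sec:dir}

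We now look for a slope that is correlated with a given $r$ and is small in $\norm{\cdot}_D$. The weights $D$ may be very uneven, and the oracle knows nothing about them. The search is therefore allowed to end with a vector $b$ that shows where $D$ is too small.

\begin{lemma}\label{lem:dir}
Let $D>0$, $\norm{D}_1\le3$, $\lambda\ge e^{-\Lambda}$ and $\norm{r}_*\le K^{\Lambda-1}$. With $O(\alpha^2\kappa^2K^4\Lambda^2)$ queries and $\tO(\alpha^2)$ rounds we can reach one of three outcomes.
\begin{description}
\item[Stationary.] A guarantee that $\inner{r,u}\le\norm{u}_\infty+\Lambda\norm{u}_D/\sqrt\lambda$ for all $u\in\cL$.
\item[Step.] A vector $u\in\cL$ with $\norm{u}_\infty\le1$, $\norm{u}_D^2\le\lambda$ and $\inner{r,u}\ge1/(16K)$.
\item[Penalty.] A vector $b\in[0,1]^E$ with $\inner{D,b}\le\lambda$ and $\inner{D,|P|b}\ge C\lambda$.
\end{description}
\end{lemma}
\begin{proof}
The first phase finds a scale at which $r$ can be exploited. The second removes the noise from the slope found at that scale. Put $s_k=\lambda K^{2k}$.

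\medskip
\textit{Phase 1: peeling.} For $k=\Lambda,\Lambda-1,\dots,2$ we maintain
\begin{equation}\label{eq:peel}
r=K^k\rho_k+\sum_{j=k+1}^{\Lambda}K^jp^{(j)},\qquad p^{(j)}\in\cC_{s_j},\qquad\norm{\rho_k}_*\le1/K,
\end{equation}
starting from $\rho_\Lambda=r/K^\Lambda$. At level $k$, apply Lemma~\ref{lem:game} with $v=0$, $\rho=\rho_k$, $s=s_k$ and $\xi=1/(2K^2)$. It returns $x$ and $p^{(k)}$ with
\[
\norm{\rho_k-p^{(k)}}_*\le\inner{\rho_k,x}-\norm{x}_{(s_k)}+\xi .
\]
If $\inner{\rho_k,x}>\xi$, let $\sigma$ be the power of two with $\sigma/2<\inner{\rho_k,x}\le\sigma$. If in addition $\ex_\sigma(x)\le\sigma s_k$, go to Phase 2.

Otherwise either $\inner{\rho_k,x}\le\xi$, or $\norm{x}_{(s_k)}>\sigma\ge\inner{\rho_k,x}$ by Fact~\ref{fact:norm}(b). In both cases $\norm{\rho_k-p^{(k)}}_*\le K^{-2}$, so $\rho_{k-1}:=K(\rho_k-p^{(k)})$ preserves~\eqref{eq:peel}. If all levels pass, then~\eqref{eq:peel} holds with $k=1$. By Fact~\ref{fact:norm}(c), each term $K^j\inner{p^{(j)},u}$ is at most $\norm{u}_D/\sqrt\lambda$. We report \textbf{Stationary}.

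\medskip
\textit{Phase 2: cleaning.} We now have a level $k\ge2$, a slope $x^0:=x$, and a number $\sigma$ with $1/(2K^2)\le\sigma\le2/K$. Define
\[
\sigma_i=\sigma K^{-2i},\qquad\mu_i=(2C)^i\sigma s_k .
\]
Note that $\mu_i\ge\lambda K^{2k-2}/2\ge2\lambda$. We try to construct $x^1,\dots,x^\Lambda\in\cL$ with
\begin{equation}\label{eq:clean}
\ex_{\sigma_i}(x^i)\le\mu_i,\qquad\norm{x^{i+1}-x^i}_\infty\le\kappa\sigma_i .
\end{equation}
Thus the noise level falls by $K^2$ in each step, while the excess above it grows by only $2C$. The first condition holds for $i=0$. The second ensures $\norm{x^i}_\infty\le1+2\kappa\sigma\le2$.

Given $x^i$, apply Lemma~\ref{lem:game} with $v=x^i/(\kappa\sigma_i)$, $\rho=0$, $s=\mu_{i+1}/\sigma_{i+1}$ and $\xi=1/(2\kappa K^2)$. Call the returned slope $y$, and set $x^{i+1}=x^i+\kappa\sigma_iy$. For every $y'\in\cL$ with $\norm{y'}_\infty\le1$, inequality~\eqref{eq:game} gives
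\[
\norm{v+y}_{(s)}\le\inner{p,v+y'}+\xi\le\norm{v+y'}_{(s)}+\xi .
\]
Write $x^i=a+a'$, where $a$ is $x^i$ clipped to $[-\sigma_i,\sigma_i]$. Then $\inner{D,|a'|}=\ex_{\sigma_i}(x^i)\le\mu_i$. By Fact~\ref{fact:P} we may take $y'=-Pa/(\kappa\sigma_i)$. Since $Px^i=x^i$, we have $x^i-Pa=Pa'$, and therefore
\begin{equation}\label{eq:compare}
\norm{x^{i+1}}_{(s)}\le\norm{Pa'}_{(s)}+\frac{\sigma_{i+1}}2\le\frac{\inner{D,|P||a'|}}{s}+\frac{\sigma_{i+1}}2 .
\end{equation}
If $\ex_{\sigma_{i+1}}(x^{i+1})\le\mu_{i+1}$, we continue. If not, Fact~\ref{fact:norm}(b) gives $\norm{x^{i+1}}_{(s)}>\sigma_{i+1}$. Then~\eqref{eq:compare} forces $\inner{D,|P||a'|}>\mu_{i+1}/2=C\mu_i$. We report \textbf{Penalty} with $b=\lambda|a'|/\mu_i$, which lies in $[0,1]^E$ because $|a'|\le2$ and $\mu_i\ge2\lambda$.

Suppose that we reach $z:=x^\Lambda$. By~\eqref{eq:clean}, $\norm{z-x^i}_\infty\le2\kappa\sigma_i$. With $\theta_i:=3\kappa\sigma_i$ it follows that
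\begin{equation}\label{eq:tails}
\ex_{\theta_i}(z)\le\mu_i\qquad(0\le i\le\Lambda).
\end{equation}

\textit{The correlation survives.} First, $\inner{\rho_k,z}\ge\sigma/2-2\kappa\sigma/K$. Next, for $1\le i\le\Lambda-k$, Fact~\ref{fact:norm}(a) and~\eqref{eq:tails} give
\[
K^i|\inner{p^{(k+i)},z}|\le K^i\Bigl(\theta_i+\frac{\mu_i}{s_kK^{2i}}\Bigr)=\sigma\bigl(3\kappa K^{-i}+20^{-i}\bigr).
\]
Substituting in~\eqref{eq:peel}, we obtain $\inner{r,z}\ge K^k\sigma\,(1/2-8\kappa/K-1/19)\ge K^k\sigma/4$.

\medskip
\textit{The weighted norm is small.} We have $\norm{z}_D^2=2\int_0^2\ex_\theta(z)\,d\theta$. Splitting the integral at the points $\theta_i$ gives
\[
\tfrac12\norm{z}_D^2\le2\mu_0+\sum_{i=1}^\Lambda\theta_{i-1}\mu_i+\theta_\Lambda\mu_\Lambda+3\theta_\Lambda^2 .
\]
Let $\Gamma=\sigma\mu_0=\sigma^2K^{2k}\lambda$. The first term is at most $4K^2\Gamma$, since $\sigma\ge1/(2K^2)$. The sum is geometric with ratio $2C/K^2$, and is at most $12\kappa C\Gamma\le K^2\Gamma$. The third term is $3\kappa(2C/K^2)^\Lambda\Gamma\le\Gamma$. The fourth is $27\kappa^2\sigma^2K^{-4\Lambda}\le\sigma^2e^{-\Lambda}\le\Gamma$. Hence $\norm{z}_D^2\le16K^2\Gamma$.

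We report \textbf{Step} with $u=z/(4K^{k+1}\sigma)$. The two estimates give $\inner{r,u}\ge1/(16K)$ and $\norm{u}_D^2\le\lambda$. Also $\norm{u}_\infty\le2/(4K^3\sigma)\le1$.

In total we used Lemma~\ref{lem:game} at most $2\Lambda$ times, always with $\xi\ge1/(2\kappa K^2)$ and $\norm{v}_\infty\le K^{O(\Lambda)}$. This gives the stated cost.
\end{proof}

\subsection{The booster}\label{sec:outer}

Let $T$ be the power of two in $[\Lambda^5/\eps,\,2\Lambda^5/\eps)$. Set
\[
\eta=\Lambda^{-2},\qquad\gamma=\frac1{16K\Lambda^2},\qquad\beta(x)=\frac1{mT}\sum_e\cosh(x_e).
\]
The convex function $\beta$ keeps the iterates bounded. It satisfies $\beta\ge1/T$ and $\norm{\nabla\beta}_1\le\beta$. Iteration $t$ of Algorithm~\ref{alg:main} performs ascent over $\cL$ on
\[
F_t(x)=\inner{r_{t-1}+h_t,\,x-x_{t-1}}-\tfrac12\norm{x-x_{t-1}}_D^2-\beta(x),
\]
where $D$ denotes the current weights and $r_{t-1}$ is the gradient left over from the previous iteration.

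\begin{algorithm}[ht]
\caption{Accelerated boosting of a black-box approximator.}\label{alg:main}
\begin{enumerate}
\item Set $x_0=r_0=0$ and $D_e=1/m$ for all $e$.
\item For $t=1,\dots,T$:
\begin{enumerate}
\item Define $p_t,h_t$ by~\eqref{eq:pt} and set $x\gets x_{t-1}$.
\item Repeat the following. Let $r=r_{t-1}+h_t-D(x-x_{t-1})-\nabla\beta(x)$. Let $\lambda$ be the power of two in $(\beta(x)/2,\beta(x)]$. Apply Lemma~\ref{lem:dir} to $D$, $\lambda$ and $\Lambda^2r/\lambda$.
\begin{itemize}
\item On \textbf{Step} $u$, set $x\gets x+\gamma u/8$.
\item On \textbf{Penalty} $b$, set $D\gets D\,(1+b/(\lambda T))$.
\item On \textbf{Stationary}, set $(x_t,r_t,D_t)=(x,r,D)$ and leave the loop.
\end{itemize}
\item If $X_t$ is a dual certificate, return it.
\item Set $D\gets D\,(1+\Delta_t^2/\Lambda^3)$.
\end{enumerate}
\item Return $\bar p=\frac1T\sum_tp_t$.
\end{enumerate}
\end{algorithm}

We assume for now that $\norm{c}_*\le3$, so $\norm{h_t}_*\le1$. We begin with three observations.

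\medskip
\textit{Steps make progress.} A Step has $\inner{r,u}\ge\gamma\lambda$, where $r=\nabla F_t(x)$. For $0\le\tau\le1$, the second derivative of $\tau\mapsto\beta(x+\tau u)$ is at most $e\beta(x)\le2e\lambda$. Hence $F_t(x+\tau u)\ge F_t(x)+\tau\gamma\lambda-4\tau^2\lambda$. With $\tau=\gamma/8$ and $\lambda\ge1/T$,
\begin{equation}\label{eq:progress}
\text{each Step raises $F_t$ by at least }\gamma^2/(16T).
\end{equation}

\textit{Leftover gradients are small.} The Stationary outcome says that
\begin{equation}\label{eq:stat}
\inner{r_t,u}\le\Lambda^{-2}\beta(x_t)\norm{u}_\infty+\Lambda^{-1}\sqrt{\beta(x_t)}\,\norm{u}_{D_t}\qquad(u\in\cL).
\end{equation}
In particular,
\begin{equation}\label{eq:stat2}
\inner{r_t,u}\le\tfrac18\bigl(\beta(x_t)+\norm{u}_{D_t}^2\bigr)\qquad(u\in\cL,\ \norm{u}_\infty\le2\Lambda).
\end{equation}

\textit{No weight can grow often.} The weights never decrease. Suppose all updates so far had the form $D\gets D(1+y)$ with $y\in[0,1]^E$, and that $\norm{D}_1\le3$. Since $1+y\ge2^y$ and each weight started at $1/m$, the sum of these vectors $y$ satisfies
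\begin{equation}\label{eq:growth}
\bigl\lVert\textstyle\sum y\bigr\rVert_\infty\le\log_2(3m)\le1.5\Lambda .
\end{equation}

Define $S_t=\sum_{s=1}^t\bigl(\norm{\Delta_s}_{D_s}^2+\beta(x_s)\bigr)$. The next two claims show by induction that, whenever iteration $t$ begins,
\begin{equation}\label{eq:inv}
S_{t-1}\le\Lambda^3\qquad\text{and}\qquad\norm{x_s}_\infty\le\Lambda\ \text{ for all }s<t .
\end{equation}
This is trivial for $t=1$.

\begin{claim}\label{cl:inner}
Assume~\eqref{eq:inv}. Throughout loop (b) of iteration $t$, fewer than $T$ Penalties have occurred since the start of the algorithm, $\norm{D}_1\le3$, $\norm{x}_\infty\le\Lambda$, and the hypotheses of Lemma~\ref{lem:dir} hold. The Steps of this loop raise $F_t$ by at most $2\Lambda^3$ in total. In particular, the loop ends.
\end{claim}
\begin{proof}
We argue by induction over the passes of the loop. A Penalty multiplies $D$ by $1+y$, where $y=b/(\lambda T)\in[0,1]^E$ satisfies $\inner{D,y}\le1/T$ and $\inner{D,|P|y}\ge C/T$. Line (d) has added a total weight of at most $S_{t-1}/\Lambda^3\le1$, and its vectors $\Delta_s^2/\Lambda^3$ lie in $[0,1]^E$. So $\norm{D}_1\le3$ as long as at most $T$ Penalties have been applied.

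Suppose a $T$-th Penalty is applied. Let $y_1,\dots,y_T$ be the penalty vectors and $D$ the resulting weights. These dominate all earlier weights, so Fact~\ref{fact:P} and~\eqref{eq:growth} give
\[
C\le\Bigl\langle D,\,|P|\sum_iy_i\Bigr\rangle\le3\cdot\kappa\cdot1.5\Lambda<C,
\]
a contradiction.

Next, $\beta(x_{t-1})\le\Lambda^3$, so~\eqref{eq:stat} gives $\norm{r_{t-1}+h_t}_*\le\Lambda+\sqrt{3\Lambda}+1\le2\Lambda$. The value $F_t(x)$ starts at $-\beta(x_{t-1})\ge-\Lambda^3$. Steps raise it, and a Penalty at a point with $\norm{x}_\infty\le\Lambda$ lowers it by at most $2\Lambda^2/T$. Thus the current point has $F_t(x)\ge-\Lambda^3-2\Lambda^2$. It is within distance $1$ of the preceding point, so $\norm{x-x_{t-1}}_\infty\le2\Lambda+1$. By the definition of $F_t$,
\[
\beta(x)\le\Lambda^3+2\Lambda^2+2\Lambda(2\Lambda+1)\le2\Lambda^3 .
\]
If $\norm{x}_\infty>\Lambda$, we would instead have $\beta(x)\ge e^\Lambda/(2mT)\ge\Lambda^5/4$. Hence $\norm{x}_\infty\le\Lambda$.

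It follows that $\norm{r}_*\le2\Lambda+6\Lambda+2\Lambda^3\le3\Lambda^3$. Therefore $\norm{\Lambda^2r/\lambda}_*\le3\Lambda^5T\le6e^\Lambda\le K^{\Lambda-1}$. Also $\lambda\ge1/T\ge e^{-\Lambda}$, so Lemma~\ref{lem:dir} applies. Finally $F_t(x)\le4\Lambda^2$, so the Steps raise $F_t$ by at most $4\Lambda^2+\Lambda^3+2\Lambda^2\le2\Lambda^3$. By~\eqref{eq:progress} there are finitely many of them.
\end{proof}

\begin{claim}\label{cl:regret}
Assume~\eqref{eq:inv}. If iteration $t$ does not return in line (c), then
\[
\Bigl\lVert\sum_{s\le t}h_s\Bigr\rVert_*+\tfrac38S_t\le9\Lambda^2 .
\]
In particular $S_t\le24\Lambda^2\le\Lambda^3$.
\end{claim}
\begin{proof}
Fix $x^*\in\cL$ with $\norm{x^*}_\infty\le1$. The definition of $r_s$ says that
\[
h_s=(r_s-r_{s-1})+D_s\Delta_s+\nabla\beta(x_s).
\]
We bound the contribution of each part to $\sum_{s\le t}\inner{h_s,x^*-x_s}$.

For the first part, sum by parts, then use~\eqref{eq:stat2} and $D_{s-1}\le D_s$:
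\[
\sum_{s\le t}\inner{r_s-r_{s-1},x^*-x_s}=\inner{r_t,x^*-x_t}+\sum_{s=2}^t\inner{r_{s-1},\Delta_s}\le\tfrac18S_t+\tfrac32\Lambda^2 .
\]
For the second part, use the identity
\[
2\inner{D_s\Delta_s,x^*-x_s}=\norm{x^*-x_{s-1}}_{D_s}^2-\norm{x^*-x_s}_{D_s}^2-\norm{\Delta_s}_{D_s}^2 .
\]
With $D_0:=0$, the first two terms sum to at most $\sum_s\norm{x^*-x_{s-1}}^2_{D_s-D_{s-1}}\le4\Lambda^2\norm{D_t}_1$. So this part contributes at most $6\Lambda^2-\frac12\sum_s\norm{\Delta_s}^2_{D_s}$. By convexity, the third part contributes at most $t\beta(x^*)-\sum_s\beta(x_s)\le2-\sum_s\beta(x_s)$. Together,
\begin{equation}\label{eq:regret}
\sum_{s\le t}\inner{h_s,x^*-x_s}\le8\Lambda^2-\tfrac38S_t .
\end{equation}

Applying~\eqref{eq:growth} to the updates in line (d) gives $\norm{Q_{t-1}}_\infty\le1.5\Lambda^4$, and so $\norm{Q_t}_\infty\le2\Lambda^4$. Moreover $\eta\norm{\Delta_s}_\infty\le2/\Lambda\le1/2$. Lemma~\ref{lem:opt} now yields
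\begin{equation}\label{eq:gain}
\sum_{s\le t}\inner{h_s,x_s}\le\ln(2m)+3\le\Lambda^2 .
\end{equation}
Add~\eqref{eq:regret} and~\eqref{eq:gain}, and maximize over $x^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first ensure $\norm{c}_*\le3$ by boosting to constant accuracy, as in~\cite{Zuz23}. Run Lemma~\ref{lem:cap} without caps for $\lceil4\alpha^2\ln(2m+1)\rceil$ steps, with gains $\pm(x_j)_e$ and $0$. Let $q_j$ be the difference of the $+$ and $-$ weights, and let $x_j$ be the response to $c-q_j$. Then
\[
\norm{\bar x}_\infty-1\le\avg_j\inner{q_j,x_j}\le\inner{c,\bar x}-\norm{c}_*+1 .
\]
So either $\bar x$ is a dual certificate, or $\norm{c}_*\le3$.

In the latter case run Algorithm~\ref{alg:main}. If it returns no dual certificate, Claim~\ref{cl:regret} gives $\eta T\norm{c-\bar p}_*\le9\Lambda^2$. Then $\norm{c-\bar p}_*\le9\eps/\Lambda\le\eps$, and $\bar p$ is a primal certificate.

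It remains to count the calls to Lemma~\ref{lem:dir}. At most $T$ end in Stationary and fewer than $T$ in Penalty. To count Steps, consider an iteration $t$ that passes line (c). The net change of $F_t$ during its loop is
\[
\inner{r_t+D_t\Delta_t+\nabla\beta(x_t),\Delta_t}-\tfrac12\norm{\Delta_t}_{D_t}^2-\beta(x_t)+\beta(x_{t-1})
\le3\Lambda(S_t-S_{t-1})+\beta(x_{t-1}),
\]
by~\eqref{eq:stat2} and $\inner{\nabla\beta(x_t),\Delta_t}\le2\Lambda\beta(x_t)$. These changes sum to $O(\Lambda^4)$. All Penalties together lower the objectives by at most $2\Lambda^2$. An iteration that returns in line (c) adds at most $2\Lambda^3$, by Claim~\ref{cl:inner}. Hence the Steps gain $O(\Lambda^4)$ in total, and by~\eqref{eq:progress} their number is $O(\Lambda^4T/\gamma^2)=O(K^2\Lambda^{13}/\eps)$.

Multiplying by the cost of Lemma~\ref{lem:dir} gives $O(\alpha^2\kappa^8\Lambda^{21}/\eps)$ queries and $\tO(\alpha^2/\eps)$ rounds. Since $\kappa=O(\Lambda)$, the theorem follows.
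\end{proof}

\textbf{Removing the guess and the residual.} Searching for $g$ and rerouting the residual demand, as in~\cite{She17b,Zuz23}, gives the following. The proof is in Appendix~\ref{app:res}.

\begin{corollary}\label{cor:full}
Let $0<\eps\le1$ and $q\ge1$. With any dual-only $\alpha$-approximator, $\tO(q\alpha^2/\eps)$ rounds suffice to compute feasible potentials $\phi$ and a flow $f$ with
\[
\inner{d,\phi}\ge\frac{\norm{d}_\opt}{1+\eps},\qquad\norm{Wf}_1\le(1+\eps)\norm{d}_\opt,\qquad\norm{d-Bf}_\opt\le n^{-q}\norm{d}_\opt .
\]
\end{corollary}

\section{A Nearly Matching Lower Bound}\label{sec:lower}

A lower bound must restrict precision, since one exact real sum could encode the whole input. We restrict only communication and leave local computation free.

\begin{definition}[$\ell$-bit booster]
Every node knows the graph and its own demand. A round has three parts.
\begin{enumerate}
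\item A referee, who sees the states of all nodes, announces $\ell$ bits to everyone.
\item Every node broadcasts one $\ell$-bit message to its neighbors.
\item Every node supplies its entry of a proper demand and receives its entry of the approximator's answer, both as exact reals.
\end{enumerate}
At the end every node outputs its potential. All potentials, including the approximator's answers, are normalized to vanish at a fixed root.
\end{definition}

\textbf{Remark.} For polynomially bounded integer demands, our computation of potentials fits this model with $\ell=O(\log(n\alpha/\eps))$. Round each answer to multiples of $1/(8\alpha)$ and scale it by $4/5$. Since $\norm{d'}_1\le2\norm{d'}_\opt$, this gives a $2\alpha$-approximator. Nodes broadcast only these rounded answers, and both endpoints of an edge maintain its variables. Global sums enter through comparisons, which the referee announces, and through two normalizations. Overestimating the normalizer in~\eqref{eq:pt} by a factor of at most $1+1/T$ adds at most $\eta\Lambda$ to the left side of~\eqref{eq:gain}, which its slack absorbs. Rounding the final scale $\inner{c,X}$ upward loses a factor $1+O(\eps)$.

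\begin{theorem}\label{thm:lower}
Let $\alpha\ge6$, $0<\eps\le1/200$ and $\ell\ge1$. There are a graph with $(\alpha\ell/\eps)^{O(1)}$ nodes, a distribution of demands, and a randomized dual-only $\alpha$-approximator whose answers are always valid, with the following property. Every $\ell$-bit booster that outputs feasible potentials of value at least $\norm{d}_\opt/(1+\eps)$ with probability at least $1/2$ uses $\Omega(\alpha^2/(\eps\log^3\alpha))$ rounds.
\end{theorem}

We use the following inequality~\cite{ES99}. Let $X$ be a random sign, and let $Y$ be $X$ times a sign of mean $\delta$ that is independent of $(U,X)$. Then the mutual informations satisfy $I(U;Y)\le\delta^2I(U;X)$.

\begin{proof}
Let $k\ge10$ be the largest even integer with $k+1\le1/(16\eps)$. Let $H\ge0$ be the largest integer with $4(H+2)^32^H\le\alpha^2$. Put $M=2^H=\Theta(\alpha^2/\log^3\alpha)$ and $\delta=(M(H+2))^{-1/2}$. We show that $T=\lfloor kM/18\rfloor$ rounds do not suffice. By fixing its coins, we may assume the booster is deterministic.

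\medskip
\textit{The instance.} Take $N$ disjoint paths, called tracks, with unit lengths and positions $0,\dots,kM$. We choose $N$ at the end. Positions divisible by $M$ are \emph{junctions}, and each is joined to the root by an edge of length $M$. Each track has an independent uniform sign $\sigma$. Write $Mu_i$ for the potential of its junction $i$. The demand is defined by letting the track contribute
\[
M\Bigl(\sum_{i=0}^{k-1}(-1)^i(u_i-u_{i+1})+\sigma u_0/2\Bigr)
\]
to $\inner{d,\phi}$, with the root balancing the total. Only position $0$ and the root have demands that depend on $\sigma$.

For feasible potentials, $|u_i|\le1$ and the slacks $s_i=1-(-1)^i(u_i-u_{i+1})$ are nonnegative. Let $S=\sum_is_i$. Since $k$ is even, $|u_0-u_k|\le S$. In units of $M$, the track contributes $k-S+\sigma u_0/2$.
\begin{itemize}
\item If $\sigma=1$, the optimum is $k+1/2$, attained by $u=(1,0,\dots,0,1)$. The loss is $S+(1-u_0)/2\ge(1-u_k)/2$.
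\item If $\sigma=-1$, the optimum is $k$, because $u_0\ge-s_0$. It is attained by $u=(0,-1,\dots,-1,0)$. The loss is $S+u_0/2\ge u_k/2$.
\end{itemize}
Let the last node of the track guess $\sigma=1$ exactly when $u_k\ge1/2$. A wrong guess loses at least $M/4$. A successful output loses at most $\eps MN(k+1)\le MN/16$ in total, so at least $3N/4$ guesses are right.

\medskip
\textit{The approximator.} On each track we use piecewise linear \emph{hats} $\psi_i$ of slope $\pm1$, all zero at the root. Each junction has a hat of height $M$ that falls to zero at the neighboring junctions. Each dyadic interval of length $M,M/2,\dots,2$ between consecutive junctions has a hat that vanishes at its ends and peaks at its midpoint. Every track edge lies under $H+2$ hats. Hence $\frac1{H+2}\sum_iy_i\psi_i$ is feasible whenever $\norm{y}_\infty\le1$. Conversely, interpolating first at junctions and then at successive midpoints writes any feasible potentials as $\sum_iy_i\psi_i$ with $\norm{y}_\infty\le1$. So a query $d'$ has $\norm{d'}_\opt\le\norm{z}_1$, where $z_i=\inner{d',\psi_i}$.

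The approximator draws independent signs $y_i$ of mean $\delta\sign(z_i)$, with $\sign(0)=1$, and conditions on the event $\inner{z,y}\ge\delta\norm{z}_1/2$. It returns $\frac1{H+2}\sum_iy_i\psi_i$. Its ratio is at most $2(H+2)/\delta\le\alpha$. The event has probability at least $\delta/2$, because $\inner{z,y}$ has mean $\delta\norm{z}_1$ and never exceeds $\norm{z}_1$.

\medskip
\textit{Decoupling the tracks.} The messages of the referee and the root form one of at most $4^{\ell T}$ transcripts. For each transcript, consider the \emph{free process} in which these messages are replaced by that transcript and the approximator omits the conditioning. Nodes act arbitrarily on histories that cannot really occur. Every real execution is an execution of the free process for its own transcript, and its real probability is at most $(2/\delta)^T$ times its free probability. In a free process, the tracks are independent.

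\medskip
\textit{One track in a free process.} For an integer $a$, let $I(a)$ be the mutual information, in nats, between $\sigma$ and the states of the nodes at positions at least $a$. Initially $I(a)\le e^{-a/M}$ for all $a$. After an exchange of messages, the new $I(a)$ is at most the old $I(a-1)$.

Now consider a query. Hats that are nonzero only at positions at least $a$ give these nodes no new information, since their signs are generated from the nodes' own states and independent noise. At most $H+2$ other hats reach these nodes. For each of them, $\sign(z_i)$ is determined by the states at positions at least $a-2M$. Reveal their signs $y_i$ one at a time. By the chain rule and the inequality above, applied conditionally, each adds at most $\delta^2I(a-2M)$. The new $I(a)$ is therefore at most $I(a)+I(a-2M)/M$.

One round thus multiplies a bound proportional to $e^{-a/M}$ by at most $e^{1/M}(1+e^2/M)\le e^{9/M}$. After $T$ rounds, $I(kM)\le e^{9T/M-k}\le e^{-5}$. By Pinsker's inequality, the track's guess is right with probability at most $1/2+\sqrt{e^{-5}/2}<0.6$.

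\medskip
By Hoeffding's inequality, a free process has at least $3N/4$ right guesses with probability at most $e^{-0.045N}$. The real success probability is therefore at most $4^{\ell T}(2/\delta)^Te^{-0.045N}$. This is below $1/2$ for some $N=O((T+1)(\ell+\log\alpha))$.
\end{proof}

\section{Applications}\label{sec:app}

Corollary~\ref{cor:full} applies as it stands to all approximators discussed in~\cite{Zuz23}, including the nonlinear ones that solve the instance on a spanner or an emulator. Here we give a sharper bound for linear approximators and an extension beyond graphs.

\subsection{Linear cost approximators}

A matrix $R\in\R^{k\times V}$ is an \emph{$\alpha$-approximate linear cost approximator} if $\norm{d}_\opt\le\norm{Rd}_1\le\alpha\norm{d}_\opt$ for all proper $d$. For such a matrix we can put the weights on its rows. The inner loop of Algorithm~\ref{alg:main} then becomes a single clipping step.

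\begin{theorem}\label{thm:linear}
Given such an $R$, the conclusion of Theorem~\ref{thm:main} can be reached in $T=\lceil4\alpha\eps^{-1}\ln(5mk)\rceil$ iterations. Each uses one product with $R$, one with $R^T$, and $O(1)$ basic vector operations, also on vectors in $\R^k$.
\end{theorem}
\begin{proof}
Let $Z=W^{-1}B^TR^T$. Its rows have $\ell_1$-norm at most $\alpha$, and $\norm{Z^Tr}_1\ge\norm{r}_*$ for every $r$. Set $\eta=1/(4\alpha)$, $u_0=0\in\R^k$ and $D_1=\mathbf 1/k$. In iteration $t$, take $h_t$ from~\eqref{eq:pt} and compute
\[
u_t=\operatorname{clip}_{[-1,1]}\Bigl(u_{t-1}+\frac{Z^Th_t}{D_t}\Bigr),\qquad x_t=Zu_t,\qquad
D_{t+1}=\frac{D_t(1+v_t^2/8)}{1+\norm{v_t}_{D_t}^2/8},
\]
where $v_t=u_t-u_{t-1}$. Each $D_t$ is a probability vector. Put $S=\sum_t\norm{v_t}_{D_t}^2$.

The point $u_t$ maximizes $\inner{Z^Th_t,u}-\frac12\norm{u-u_{t-1}}_{D_t}^2$ over $[-1,1]^k$. So every $u^*$ in this box satisfies
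\[
2\inner{Z^Th_t,u^*-u_t}\le\norm{u^*-u_{t-1}}_{D_t}^2-\norm{u^*-u_t}_{D_t}^2-\norm{v_t}_{D_t}^2 .
\]
Since $(u^*-u_t)^2\le4$, we also have $\norm{u^*-u_t}^2_{D_{t+1}}\le\norm{u^*-u_t}^2_{D_t}+\frac12\norm{v_t}_{D_t}^2$. Summing over $t$ and maximizing over $u^*$ gives
\begin{equation}\label{eq:lin}
\eta T\norm{c-\bar p}_*\le\Bigl\lVert Z^T\sum_th_t\Bigr\rVert_1\le\sum_t\inner{h_t,x_t}+\frac12-\frac S4 .
\end{equation}

We have $D_{T+1}\le1$ entrywise, and $\ln(1+y)\ge0.8y$ on $[0,1/2]$. Taking logarithms in the update of $D$ therefore gives $\norm{\sum_tv_t^2}_\infty\le10\ln k+1.25S$. By Cauchy--Schwarz, $\Delta_t^2=(Zv_t)^2\le\alpha|Z|v_t^2$. Hence
\[
\eta^2\norm{Q_T}_\infty\le(10\ln k+1.25S)/16\le\ln k+S/4 .
\]
Also $\eta\norm{\Delta_t}_\infty\le1/2$. If $X_T$ is not a dual certificate, Lemma~\ref{lem:opt} bounds the right side of~\eqref{eq:lin} by $\ln(2mk)+3/4\le\ln(5mk)$. Then $\bar p$ is a primal certificate.
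\end{proof}

\textbf{Application: approximators in factored form~\cite{RGHZL}.} As explained in~\cite{GKZ25}, the approximator of~\cite{RGHZL} is a dense product of two sparse matrices. Products with $R$ and $R^T$ take $\tO(m)$ work and $\tO(1)$ depth, but the factorization does not provide the products with $|RBW^{-1}|$ that area convexity needs. Theorem~\ref{thm:linear} accelerates this approximator unmodified, and so recovers $\tO(m/\eps)$ work and $\tO(1/\eps)$ depth without column sparsity.

\subsection{\texorpdfstring{$\ell_1$}{L1}-regression}

Section~\ref{sec:boost} uses the graph only through Fact~\ref{fact:P}. Consider any feasible problem $\min\{\norm{p}_1:Y^Tp=d\}$, where $Y$ has $m$ rows, together with an $\alpha$-approximate oracle for its dual. Suppose some projection onto the range of $Y$ has rows of $\ell_1$-norm at most a known number $\kappa$. Replacing $W^{-1}B^T$ by $Y$, the same proof gives the conclusion of Theorem~\ref{thm:main} with $O(\alpha^2\kappa^8\eps^{-1}\log^{21}(2m/\eps))$ queries. The projection itself need not be known.

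\medskip
\textbf{Future work.} The logarithmic factors in Theorem~\ref{thm:main} are large, and we ask whether $O(\alpha^2\eps^{-1}\log m)$ rounds suffice. We also do not know whether black-box acceleration is possible for $\ell_1$-regression when no projection of small norm exists.

\begin{thebibliography}{99}
\bibitem{ASZ20} A.~Andoni, C.~Stein, P.~Zhong. Parallel approximate undirected shortest paths via low hop emulators. STOC 2020.
\bibitem{AJJST} S.~Assadi, A.~Jambulapati, Y.~Jin, A.~Sidford, K.~Tian. Semi-streaming bipartite matching in fewer passes and optimal space. SODA 2022. arXiv:2011.03495.
\bibitem{BFKL} R.~Becker, S.~Forster, A.~Karrenbauer, C.~Lenzen. Near-optimal approximate shortest paths and transshipment in distributed and streaming models. arXiv:1607.05127.
\bibitem{CKMST} P.~Christiano, J.~Kelner, A.~Madry, D.~Spielman, S.-H.~Teng. Electrical flows, Laplacian systems, and faster approximation of maximum flow in undirected graphs. STOC 2011.
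\bibitem{ENV21} A.~Ene, H.~L.~Nguyen, A.~Vladu. Adaptive gradient methods for constrained convex optimization and variational inequalities. AAAI 2021.
\bibitem{ES99} W.~Evans, L.~Schulman. Signal propagation and noisy circuits. IEEE Trans. Inf. Theory 45(7), 1999.
\bibitem{FRT04} J.~Fakcharoenphol, S.~Rao, K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. STOC 2003.
\bibitem{GKZ25} C.~Grunau, R.~Kyng, G.~Zuzic. Acceleration for distributed transshipment and parallel maximum flow. arXiv:2511.06581, 2025.
\bibitem{HW01} M.~Herbster, M.~Warmuth. Tracking the best linear predictor. JMLR 1, 2001.
\bibitem{JT23} A.~Jambulapati, K.~Tian. Revisiting area convexity: faster box-simplex games and spectrahedral generalizations. NeurIPS 2023. arXiv:2303.15627.
\bibitem{KRSJ19} S.~P.~Karimireddy, Q.~Rebjock, S.~Stich, M.~Jaggi. Error feedback fixes SignSGD and other gradient compression schemes. ICML 2019.
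\bibitem{KPR25} R.~Kyng, M.~Probst Gutenberg, T.~Rieder. Random-shift revisited: tight approximations for tree embeddings and $\ell_1$-oblivious routings. arXiv:2510.09124, 2025.
\bibitem{Li20} J.~Li. Faster parallel algorithm for approximate shortest path. STOC 2020.
\bibitem{RS13} A.~Rakhlin, K.~Sridharan. Optimization, learning, and games with predictable sequences. NeurIPS 2013.
\bibitem{RGHZL} V.~Rozho\v{n}, C.~Grunau, B.~Haeupler, G.~Zuzic, J.~Li. Undirected $(1+\eps)$-shortest paths via minor-aggregates: near-optimal deterministic parallel and distributed algorithms. STOC 2022.
\bibitem{She17a} J.~Sherman. Area-convexity, $\ell_\infty$ regularization, and undirected multicommodity flow. STOC 2017.
\bibitem{She17b} J.~Sherman. Generalized preconditioning and undirected minimum-cost flow. SODA 2017.
\bibitem{SL14} J.~Steinhardt, P.~Liang. Adaptivity and optimism: an improved exponentiated gradient algorithm. ICML 2014.
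\bibitem{Zuz23} G.~Zuzic. A simple boosting framework for transshipment. ESA 2023. arXiv:2110.11723.
\end{thebibliography}

\appendix

\section{Analysis of the Multiplicative Weights Variants}\label{app:mw}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
Let $\theta=\alpha^{-1}\sqrt{2(\ln N)/J}$ and
\[
\Phi(U)=\max_{\pi\in\Pi}\Bigl(\inner{\pi,U}-\theta^{-1}\sum_i\pi_i\ln\pi_i\Bigr).
\]
The function $\Phi$ is convex, and its gradient is the maximizer. Negative entropy is $1$-strongly convex in $\ell_1$ on the simplex, so
\[
\Phi(U+z)\le\Phi(U)+\inner{\nabla\Phi(U),z}+\theta\norm{z}_\infty^2/2 .
\]
Put $U_j=\sum_{i\le j}(v+z_i)$ and play $\pi_j=\nabla\Phi(U_{j-1}+v)$. Smoothness and convexity at $U_{j-1}+v$ give
\[
\Phi(U_j)\le\Phi(U_{j-1}+v)+\inner{\pi_j,z_j}+\theta\alpha^2/2\le\Phi(U_{j-1})+\inner{\pi_j,v+z_j}+\theta\alpha^2/2 .
\]
Now $\Phi(0)\le(\ln N)/\theta$ and $\Phi(U_J)\ge\max_{\pi\in\Pi}\inner{\pi,U_J}$. Summing over $j$ proves the bound with $\sqrt2$ in place of $2$.

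It remains to compute the maximizer. It has the form $\pi_i=\min(u_i,\nu e^{\theta U_i})$, where $\nu$ makes the entries sum to one and $|\ln\nu|\le\theta\norm{U}_\infty+\ln N$. By bisection, approximate $\ln\nu$ from below within $\zeta=1/(4\sqrt J(1+\norm{v}_\infty))$, and give the missing mass to expert $N$. This changes $\pi_j$ by at most $2\zeta$ in $\ell_1$, and its gain by at most $\alpha/(2\sqrt J)$. Since $\sqrt2+1/2<2$ and $\ln N\ge1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
Let $Z_s=\sum_{e,\pm}\exp(\pm\eta X_{s,e}-\eta^2Q_{s,e})$, and let $\tilde Z_s$ be the normalizer of $\pi_s$ in~\eqref{eq:pt}. Below, expectations are over $(e,\pm)\sim\pi_s$. The inequality $e^{y-y^2}\le1+y$ for $|y|\le1/2$ and Jensen's inequality give, respectively,
\[
\frac{Z_s}{\tilde Z_s}=\mathbb E\,e^{\pm\eta\Delta_{s,e}-\eta^2\Delta_{s,e}^2}\le e^{\eta\inner{p_s,\Delta_s}},\qquad
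\frac{Z_{s-1}}{\tilde Z_s}=\mathbb E\,e^{\mp\eta x_{s-1,e}}\ge e^{-\eta\inner{p_s,x_{s-1}}} .
\]
Hence $\ln Z_s-\ln Z_{s-1}\le\eta\inner{p_s,x_s}$. Since $Z_0=2m$,
\[
\eta\norm{X_t}_\infty-\eta^2\norm{Q_t}_\infty\le\ln Z_t\le\ln(2m)+\eta\sum_{s\le t}\inner{p_s,x_s}.
\]
Combine this with $\inner{c,X_t}<\norm{X_t}_\infty+1$ and $h_s=\eta(c-p_s)$.
\end{proof}

\section{Reducing the Residual Error}\label{app:res}

\begin{proof}[Proof of Corollary~\ref{cor:full}]
Assume $d\ne0$ and let $\eps'=\eps/8$. One query gives feasible potentials of some value $g_0$ with $g_0\le\norm{d}_\opt\le\alpha g_0$. Consider the guesses $g_0(1+\eps')^i$, up to the first one above $\alpha g_0$. For the first guess we already have potentials. For the last, Theorem~\ref{thm:main} with accuracy $\eps'$ must return a flow.

Bisection therefore finds, in $O(\log(2\alpha/\eps))$ runs, consecutive guesses $g$ and $g'=(1+\eps')g$ such that we have potentials for $g$ and a flow $f_0$ for $g'$. Then $g\le\norm{d}_\opt\le(1+\eps')^2g$, so the potentials are as required. Moreover
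\[
\norm{Wf_0}_1\le(1+\eps')\norm{d}_\opt,\qquad\norm{d-Bf_0}_\opt\le2\eps'\norm{d}_\opt .
\]
Repeat the procedure on the residual demand $O(q\log n)$ times, stopping early if it vanishes, and add the flows. The residual cost shrinks by a factor $2\eps'\le1/4$ each time. The total cost is at most $\frac{1+\eps'}{1-2\eps'}\norm{d}_\opt\le(1+\eps)\norm{d}_\opt$.
\end{proof}

\end{document}
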